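\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A converse to Caradus' theorem]{A converse to Caradus' theorem and the universality of Toeplitz and composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded operator $U$ on a Hilbert space is universal if every operator is similar to a multiple of a restriction of $U$. The standard criteria for universality are only sufficient. We prove that $U$ is universal if and only if the intersection of its kernel with its analytic core contains an infinite-dimensional closed subspace. From this we obtain a complete classification of the universal co-analytic Toeplitz operators on the Hardy space, and of the universal translates of weighted composition operators belonging to non-elliptic semigroups on Hardy and weighted Bergman spaces. In particular, some hyperbolic composition operators have no universal translate, while some parabolic ones have a punctured disc of them. A Banach space version of the criterion is also given.
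\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $H$ be an infinite-dimensional separable complex Hilbert space, and let $\EL(H)$ be its algebra of bounded operators. Following Rota \cite{Rota}, an operator $U\in\EL(H)$ is called \textbf{universal} if for each $T\in\EL(H)$ there are a scalar $c\neq0$ and an operator $\Phi\in\EL(H)$, bounded below, such that
\begin{equation}\label{def}
U\Phi=\Phi\,(cT).
\end{equation}
Thus $cT$ is similar to the restriction of $U$ to its invariant subspace $\Phi H$.

\medskip

For a long time the main reason to look for such operators was the \emph{Invariant Subspace Problem}. That problem has now been answered in the negative \cite{Claude} (see also \cite{Badea,Tao}), so every universal operator has minimal invariant subspaces of infinite dimension. The other basic question of the subject is \emph{which operators are universal}. Almost all known examples come from the following result of Caradus \cite{Caradus}.

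\begin{theorem}\label{Caradus}
A surjective operator on $H$ with infinite-dimensional kernel is universal.
\end{theorem}

Pozzi \cite{Pozzi} allowed the range to have finite codimension. Carmo, Eidt and Noor \cite{CEN} recently showed that the Caradus--Pozzi class is exactly the norm interior of the set of universal operators. In the opposite direction, Schroderus and Tylli \cite{ST} proved that a universal operator has a disc of eigenvalues of infinite multiplicity, with holomorphic eigenvectors. They also observed that no condition on spectra alone can characterize universality. Here we give a necessary and sufficient condition, and we work it out for the two main sources of concrete examples.

\subsection{Universality of Toeplitz and (weighted) composition operators}
For $\varphi\in H^\infty$, let $T_\varphi$ be multiplication by $\varphi$ on the Hardy space $H^2$ of the unit disc $\D$. Cowen and Gallardo-Guti\'errez \cite{CG} studied the universal operators $T_\varphi^*$ for which $\varphi$ has infinitely many zeros and is bounded away from zero on the unit circle $\T$. The latter assumption is the surjectivity required by Theorem \ref{Caradus}.

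\medskip

For a holomorphic map $\phi:\D\to\D$, put $C_\phi f:=f\circ\phi$. Nordgren, Rosenthal and Wintrobe \cite{NRW} proved that $C_\phi-\lambda I$ is universal on $H^2$ when $\phi$ is a hyperbolic automorphism and $\lambda$ is interior to the spectrum. Carmo and Noor \cite{CN} settled all linear fractional symbols, and only hyperbolic ones give universal translates. Abad\'ias, Gonz\'alez-Do\~na and Oliva-Maza \cite{AGO}, whose paper is the starting point of this one, obtained a sufficient condition for invertible weighted composition operators with hyperbolic symbol on Hardy and weighted Bergman spaces. They also raised the question of non-hyperbolic automorphisms.

These results suggest that universality goes together with hyperbolicity, or at least with an open set of eigenvalues of infinite multiplicity. For general self-maps both expectations turn out to be false.

\subsection{Notation}
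We write $\D_r:=\{z\in\C:|z|<r\}$. The letter $C$ denotes positive constants, which may change from line to line.

\begin{enumerate}
\item For $\sigma>-1$, $\mathcal A^2_\sigma$ is the space of holomorphic functions on $\D$ that are square integrable for $(1-|z|^2)^\sigma dA(z)$.
\item The \emph{analytic core} $K(U)$ of an operator $U$ (see \cite{Mbekhta}) consists of the vectors $x_0$ for which there is a sequence $(x_k)_{k\geq0}$ with $Ux_{k+1}=x_k$ and $\sup_{k\geq1}\|x_k\|^{1/k}<\infty$. It need not be closed.
\item A \emph{field} for $U$ on $\D_r$ is a bounded holomorphic map $F:\D_r\to H$ such that $UF(z)=zF(z)$ for all $z\in\D_r$.
\item $(\phi_t)_{t\geq0}$ is a non-elliptic continuous semigroup of holomorphic self-maps of $\D$, and $h$ is its \emph{Koenigs function}. That is, $h$ is univalent and $h\circ\phi_t=h+t$. The semigroup is hyperbolic if $h(\D)$ lies in a horizontal strip, and parabolic otherwise \cite{BCD}.
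\item Given a zero-free holomorphic function $g$ on $\D$, we consider on $H=H^2$ or $H=\mathcal A_\sigma^2$ the weighted composition operators
\begin{equation}\label{Wt}
W_tf:=\frac{g}{g\circ\phi_t}\,f\circ\phi_t,\qquad t\geq0.
\end{equation}
This is the standard form of a weighted composition semigroup over $(\phi_t)$, see \cite{Konig}. We set
$$e_z:=ge^{zh},\qquad L(z):=\|e_z\|_H\in(0,\infty],\qquad z\in\C,$$
where $L(z)=\infty$ means that $e_z\notin H$. Note that $W_te_z=e^{zt}e_z$.
\end{enumerate}

\subsection{Main results}
The first result applies to arbitrary operators.

\begin{theorem}\label{main}
For $U\in\EL(H)$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $U$ is universal.
\item[(ii)] $\ker U\cap K(U)$ contains an infinite-dimensional closed subspace.
\item[(iii)] For some $r>0$ there is a uniformly bounded sequence $(F_j)$ of fields for $U$ on $\D_r$ such that $(F_j(0))$ has no norm convergent subsequence.
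\end{enumerate}
\end{theorem}

A surjective operator satisfies $K(U)=H$, so Theorem \ref{Caradus} is a special case. The proof of Theorem \ref{main} is short and rests on the series used by Rota and Caradus. Most of our work lies in evaluating the criterion. For Toeplitz operators the answer is a corona condition.

\begin{theorem}\label{toeplitz}
Let $\varphi\in H^\infty$. Then $T_\varphi^*$ is universal on $H^2$ if and only if $\varphi=\theta\psi$, where $\psi\in H^\infty$, $\theta$ is an inner function which is not a finite Blaschke product, and
\begin{equation}\label{corona}
\inf_{z\in\D}\big(|\theta(z)|+|\psi(z)|\big)>0.
\end{equation}
\end{theorem}

Unimodular constants count as finite Blaschke products. The case covered by Theorem \ref{Caradus} is the one in which $\psi$ can be taken invertible.

\begin{theorem}\label{semigroup}
Assume that \eqref{Wt} defines a $C_0$-semigroup on $H=H^2$ or $H=\mathcal A^2_\sigma$. Let $\lambda=e^{z}$, and put $z_n:=z+2\pi in$. Then $W_1-\lambda I$ is universal if and only if there are $\varepsilon,C>0$ such that, for infinitely many $n\in\Z$,
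\begin{equation}\label{defect}
L(z_n+\zeta)\,L(z_n-\zeta)\leq C\,L(z_n)^2<\infty,\qquad \zeta\in\{\varepsilon,i\varepsilon\}.
\end{equation}
\end{theorem}

Since $W_1$ is injective, it is never universal itself. Hence Theorem \ref{semigroup} decides every translate.

\medskip

For the following convex Koenigs domains, condition \eqref{defect} can be read off from the boundary. Let $\beta:[0,\infty)\to[0,\infty)$ be continuous, concave, non-decreasing and not identically zero. Assume that $\beta(0)=0$ and that its right derivative satisfies $\beta'(x)\to0$ as $x\to\infty$. Put
\begin{equation}\label{domain}
\Omega_\beta:=\{x+iy:x>0,\ |y|<\beta(x)\},\qquad \kappa:=\frac{\pi}{2\sup\beta}\in[0,\infty).
\end{equation}
Let $h:\D\to\Omega_\beta$ be conformal with $h(0)>0$ and $h'(0)>0$, and set $\phi:=h^{-1}(h+1)$. This symbol is hyperbolic if $\kappa>0$ and parabolic if $\kappa=0$.

\begin{theorem}\label{convex}
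Every $\lambda$ with $0<|\lambda|<e^{\kappa/2}$ is an eigenvalue of infinite multiplicity of $C_\phi$ on $H^2$. For $\lambda\in\C$, the operator $C_\phi-\lambda I$ is universal if and only if $0<|\lambda|<e^{\kappa/2}$ and
\begin{equation}\label{corner}
\liminf_{x\to\infty}\frac{\beta'(x+1)}{\beta'(x)}<1,
\end{equation}
with the convention $0/0=0$.
\end{theorem}

Take first $\beta(x)=x/(1+x)$. Take next the unbounded function $\beta$ with slope $1$ on $[0,1)$ and slope $2^{-j}$ on $[2^j,2^{j+1})$, $j\geq0$. These two choices give the following consequence.

\begin{corollary}\label{examples}
On $H^2$ the following hold.
\begin{enumerate}
\item[(i)] There is a univalent hyperbolic symbol $\phi$ such that $C_\phi$ has a punctured disc of eigenvalues of infinite multiplicity, but no translate of $C_\phi$ is universal.
\item[(ii)] There is a univalent parabolic symbol $\phi$ such that $C_\phi-\lambda I$ is universal whenever $0<|\lambda|<1$.
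\end{enumerate}
\end{corollary}

By \cite{Claude}, the parabolic operator in (ii) has minimal invariant subspaces of infinite dimension.

\subsection{Summary}
Section \ref{s2} proves Theorem \ref{main}. Section \ref{s3} deals with Toeplitz operators, where the main tool is a factorization of $\varphi$ along the components of a sublevel set. Sections \ref{s4} and \ref{s5} contain the proofs of Theorems \ref{semigroup} and \ref{convex}. Section \ref{s6} discusses Banach spaces and records what is left open.

\section{A converse to Caradus' theorem}\label{s2}

The first lemma isolates what the argument of \cite{Caradus,Rota} really uses. We state it for Banach spaces, where universality is also defined by \eqref{def}.

\begin{lemma}\label{series}
Let $X$ be a Banach space and $U\in\EL(X)$. Assume that there are $R_k\in\EL(X)$, $k\geq0$, and $M,r>0$ such that $R_0$ is bounded below and
\begin{equation}\label{Rk}
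UR_0=0,\qquad UR_{k+1}=R_k,\qquad \|R_k\|\leq Mr^{-k}.
\end{equation}
Then $U$ is universal.
\end{lemma}

\begin{proof}
Given $T\in\EL(X)$ and $c\neq0$ with $\|cT\|<r$, put $\Phi:=\sum_{k\geq0}R_k(cT)^k$. Then
$$U\Phi=\sum_{k\geq1}R_{k-1}(cT)^k=\Phi\,(cT).$$
Since $\|\Phi-R_0\|\to0$ as $c\to0$, the operator $\Phi$ is bounded below for small $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $r>0$, let $E_r$ be the Hilbert space of sequences $(x_k)_{k\geq0}$ in $H$ such that
$$Ux_0=0,\qquad Ux_{k+1}=x_k,\qquad \|(x_k)\|_{E_r}^2:=\sum_{k\geq0}r^{2k}\|x_k\|^2<\infty.$$
The coordinate maps $\pi_k:E_r\to H$ satisfy $\|\pi_k\|\leq r^{-k}$. Consider the condition
\begin{enumerate}
\item[(iv)] $\pi_0:E_r\to H$ is not compact for some $r>0$.
\end{enumerate}

(i) $\Rightarrow$ (ii). Let $S\in\EL(H)$ be an isometry with $\dim\ker S^*=\infty$, and take $c,\Phi$ as in \eqref{def} for $T=S^*$. If $v\in\ker S^*$, the vectors $x_k:=c^{-k}\Phi S^kv$ satisfy $Ux_0=0$ and $Ux_{k+1}=x_k$. Hence $\ker U\cap K(U)$ contains the closed subspace $\Phi(\ker S^*)$.

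(ii) $\Rightarrow$ (iv). We have $\ker U\cap K(U)=\bigcup_{n\geq1}\pi_0(E_{1/n})$. If (iv) fails, this set is covered by countably many compact sets. By Baire's theorem it then contains no infinite-dimensional closed subspace.

(iv) $\Rightarrow$ (i). A non-compact operator between Hilbert spaces is bounded below on some infinite-dimensional closed subspace. So there is an isometry $J:H\to E_r$ such that $\pi_0J$ is bounded below. Apply Lemma \ref{series} with $R_k:=\pi_kJ$.

(iii) $\Leftrightarrow$ (iv). The formula $F(z)=\sum_kx_kz^k$ sends bounded subsets of $E_r$ to uniformly bounded families of fields on $\D_{r/2}$. Conversely, by Cauchy's estimates, the Taylor coefficients of a uniformly bounded family of fields on $\D_r$ form a bounded subset of $E_{r/2}$. In both cases $F(0)=x_0$.
\end{proof}

\section{Toeplitz operators}\label{s3}

We use two classical theorems.

\begin{itemize}
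\item \emph{The corona theorem} \cite{Carleson}. If $\theta,\psi\in H^\infty$ satisfy \eqref{corona}, then $a\theta+b\psi=1$ for some $a,b\in H^\infty$.
\item \emph{Rudin's extension of Frostman's theorem} \cite{Rudin}. If $\varphi\in H^\infty$ is not constant, then $\varphi-w$ has no singular inner factor for all $w\in\C$ outside a set of logarithmic capacity zero.
\end{itemize}

\begin{proposition}\label{suff}
If $\varphi=\theta\psi$ with $\theta$ inner and $\psi\in H^\infty$, and \eqref{corona} holds, then
$$H^2\ominus\theta H^2\subseteq\ker T_\varphi^*\cap K(T_\varphi^*).$$
\end{proposition}

\begin{proof}
Take $a,b$ from the corona theorem. The operators $S:=T_\theta^*$, $Y:=T_\psi^*$, $A:=T_a^*$ and $B:=T_b^*$ commute, and $BY=I-AS$. Hence $Y$ is invertible on each space $\ker S^{k+1}$. For $k\geq1$ we have on this space
$$Y^{-k}=B^k\sum_{j=0}^k\binom{k+j-1}{j}(AS)^j,\qquad\text{so that}\qquad \|Y^{-k}\|\leq\big(4\|B\|(1+\|A\|)\big)^k.$$
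Let $v\in\ker S=H^2\ominus\theta H^2$. Then $\theta^kv\in\ker S^{k+1}$, and the vectors $x_k:=Y^{-k}(\theta^kv)$ grow at most exponentially. Since $T_\varphi^*=SY$, they satisfy $x_0=v$, $T_\varphi^*x_0=0$ and $T_\varphi^*x_{k+1}=x_k$.
\end{proof}

For the converse we need the following factorization.

\begin{lemma}\label{split}
Let $\varphi\in H^\infty$ be non-constant with $\|\varphi\|_\infty\leq1$, and let $0<r<1$. Let $\Omega_0$ be a union of components of $\Omega:=\{z\in\D:|\varphi(z)|<r\}$. Then $\varphi=\varphi_0\varphi_1$, where $\|\varphi_0\|_\infty,\|\varphi_1\|_\infty\leq1$ and
$$|\varphi_0|\geq r\ \text{ on }\D\setminus\Omega_0,\qquad |\varphi_1|\geq r\ \text{ on }\Omega_0.$$
\end{lemma}

\begin{proof}
Put $\Omega_1:=\Omega\setminus\Omega_0$. For $j=0,1$, let $B_j$ be the Blaschke product formed with the zeros of $\varphi$ in $\Omega_j$. Let $s_j$ equal $\log(r/|\varphi|)$ on $\Omega_j$ and $0$ elsewhere, and put $t_j:=s_j+\log|B_j|$.

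After removing its singularities, $t_j$ is harmonic on $\Omega$. At a point of $\D\setminus\Omega$, the non-negative function $s_j$ is continuous and vanishes, while $\log|B_j|$ is harmonic nearby. Thus $t_j$ is continuous and subharmonic on $\D$. Moreover,
$$t_j\geq\log|B_j|,\qquad t_0+t_1\leq u:=\log|B_0B_1/\varphi|,$$
and $u$ is harmonic. Therefore the circular means of $t_j$ are bounded above, and $t_j$ has a least harmonic majorant $u_j$. Least harmonic majorants are limits of Poisson integrals over circles, so they are additive. This gives $u_0+u_1\leq u$.

Define $\varphi_0:=B_0\exp(-u_0-i\widetilde u_0)$, where $\widetilde u_0$ is a harmonic conjugate of $u_0$, and $\varphi_1:=\varphi/\varphi_0$. Then
$$-\log|\varphi_0|=u_0-\log|B_0|\geq s_0,\qquad -\log|\varphi_1|=u-u_0-\log|B_1|\geq s_1.$$
The left-hand sides add up to $-\log|\varphi|\leq s_0+s_1+\log(1/r)$. Consequently
$$s_j\leq-\log|\varphi_j|\leq s_j+\log(1/r),\qquad j=0,1,$$
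which gives all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toeplitz}]
If $\theta$ is not a finite Blaschke product, then $H^2\ominus\theta H^2$ has infinite dimension. So sufficiency follows from Proposition \ref{suff} and Theorem \ref{main}.

Suppose that $T_\varphi^*$ is universal. Then $\varphi$ is not constant, and we may assume that $\|\varphi\|_\infty\leq1$. Fix $r<1$ as in Theorem \ref{main}(iii), and put $\Omega:=\{|\varphi|<r\}$. To each field $F$ for $T_\varphi^*$ on $\D_r$ we attach the functionals
$$\Lambda_wf:=\langle f,F(\overline w)\rangle,\qquad f\in H^2,\ w\in\D_r.$$
They are uniformly bounded, holomorphic in $w$, and satisfy $\Lambda_w(\varphi f)=w\Lambda_wf$. Define
$$q_z(\zeta):=\frac{\varphi(\zeta)-\varphi(z)}{\zeta-z},\qquad R_F(z):=\Lambda_{\varphi(z)}q_z,\qquad z\in\Omega.$$
Each $q_z$ belongs to $H^\infty$, and $R_F$ is holomorphic on $\Omega$. Since $q_zf-f(z)q_z\in(\varphi-\varphi(z))H^2$, we have
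\begin{equation}\label{residue}
\Lambda_{\varphi(z)}(q_zf)=R_F(z)f(z),\qquad f\in H^2,\ z\in\Omega.
\end{equation}
Let $\Omega_0$ be the union of those components of $\Omega$ on which $R_F\not\equiv0$ for at least one field $F$ on $\D_r$.

\medskip

\emph{Step 1: the outer factor $O$ of $\varphi$ satisfies $|O|\geq r$ on $\Omega_0$.}
Let $F$ be a field bounded by $M$. We have $w^n\Lambda_wf=\Lambda_w(\varphi^nf)$. The maximum principle for $w\mapsto\Lambda_wf$ then yields
$$|\Lambda_wf|\leq Mr^{-n}\|\varphi^nf\|_{H^2},\qquad w\in\D_r,\ n\geq0.$$
For $\delta>0$, let $O_\delta$ be the outer function with boundary modulus $\max\{|\varphi|,\delta\}$. Take $w=\varphi(z)$ and $f=q_zO_\delta^{-n}$. By \eqref{residue},
$$|R_F(z)|\,|O_\delta(z)|^{-n}\leq Mr^{-n}\|q_z\|_{H^2}.$$
If $R_F(z)\neq0$, letting $n\to\infty$ gives $|O_\delta(z)|\geq r$, and letting $\delta\to0$ gives $|O(z)|\geq r$. As $F$ varies, such points $z$ are dense in $\Omega_0$.

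\medskip

\emph{Step 2: the factorization.}
Write $\varphi=\varphi_0\varphi_1$ as in Lemma \ref{split}. Let $\varphi_0=\theta O_0$ be the inner--outer factorization of $\varphi_0$, and put $\psi:=O_0\varphi_1$. Since $\|\varphi_1\|_\infty\leq1$, we have $|O_0|\geq|O|$. Hence
\begin{equation}\label{bounds}
|\psi|\geq r^2\ \text{ on }\Omega_0,\qquad |\theta|\geq|\varphi_0|\geq r\ \text{ on }\D\setminus\Omega_0.
\end{equation}
Thus $\varphi=\theta\psi$ and \eqref{corona} holds.

\medskip

\emph{Step 3: $\theta$ is not a finite Blaschke product.}
Suppose that it is. By \eqref{bounds}, the set $\{z\in\Omega_0:|\varphi(z)|<r^2/2\}$ lies in the compact subset $\{|\theta|\leq1/2\}$ of $\D$. So there is an integer $d$ such that $\varphi-w$ has at most $d$ zeros in $\Omega_0$ whenever $|w|<r^2/2$.

The critical values of $\varphi$ form a countable set. By Rudin's theorem, there are therefore arbitrarily small $w$ for which the inner factor of $\varphi-w$ is a Blaschke product with simple zeros. Fix such a $w$ with $|w|<r^2/2$. Let $Z$ be the zero set of $\varphi-w$, and let $B_w$ be the finite Blaschke product with zeros $Z\cap\Omega_0$.

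For every field $F$, the vector $F(\overline w)$ is orthogonal to $(\varphi-w)H^2$. By \eqref{residue}, it is also orthogonal to $q_zH^2$ for each $z\in Z\setminus\Omega_0$. The greatest common inner divisor of $\varphi-w$ and of these functions $q_z$ is $B_w$. By Beurling's theorem,
$$F(\overline w)\in H^2\ominus B_wH^2.$$
This space has dimension at most $d$ and does not depend on $F$.

Thus the Gram determinant of any $d+1$ fields vanishes along a sequence tending to $0$, and hence at $0$. The vectors $F(0)$ therefore span a space of dimension at most $d$. This contradicts Theorem \ref{main}(iii).
\end{proof}

\begin{corollary}
If $\varphi$ belongs to the disc algebra, then no translate of $T_\varphi^*$ is universal.
\end{corollary}

\begin{proof}
It suffices to consider $T_\varphi^*$ itself. Let $\varphi=\theta\psi$, where $\theta$ is inner and is not a finite Blaschke product. There are $z_j\to\zeta\in\T$ with $\theta(z_j)\to0$, so $\varphi(\zeta)=0$. Now $|\psi|$ is dominated by the Poisson integral of the continuous function $|\varphi|$ on $\T$. Hence $\psi(z_j)\to0$, and \eqref{corona} fails.
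\end{proof}

\begin{remark}
Let $\theta(z):=\exp\big(\frac{z+1}{z-1}\big)$. The operators $T^*_{(1+z)\theta}$ and $T^*_{(1-z)\theta}$ have the same infinite-dimensional kernel, and neither has closed range. By Theorem \ref{toeplitz}, the first one is universal and the second one is not.
\end{remark}

\section{Weighted composition semigroups}\label{s4}

We keep the assumptions of Theorem \ref{semigroup}. By H\"older's inequality, the function $\ell:=\log L$ is convex on $\C$, with values in $(-\infty,\infty]$. For $H^2$, one applies the inequality on each circle and takes the supremum.

The next lemma uses the Fourier coefficients of a periodic orbit, as in the usual proof of the spectral mapping theorem for eigenvalues \cite[Section IV.3]{EN}.

\begin{lemma}\label{riesz}
Let $z\in\C$ and $f\in\ker(W_1-e^zI)$. Then
$$P_n(z)f:=\int_0^1e^{-(z+2\pi in)t}\,W_tf\,dt,\qquad n\in\Z,$$
is a scalar multiple of $e_{z+2\pi in}$, and
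\begin{equation}\label{parseval}
C^{-1}\|f\|^2\leq\sum_{n\in\Z}\|P_n(z)f\|^2\leq C\|f\|^2.
\end{equation}
The constant is uniform for $z$ in bounded sets.
\end{lemma}

\begin{proof}
The function $t\mapsto e^{-zt}W_tf$ is continuous and $1$-periodic. Hence $f_n:=P_n(z)f$ satisfies $W_sf_n=e^{(z+2\pi in)s}f_n$ for $s\geq0$. The holomorphic function $f_n/e_{z+2\pi in}$ is then constant along the curve $s\mapsto\phi_s(0)$, so it is constant on $\D$.

By Parseval's identity, the sum in \eqref{parseval} equals $\int_0^1\|e^{-zt}W_tf\|^2dt$. This is comparable to $\|f\|^2$, because $\sup_{0\leq t\leq1}\|W_t\|<\infty$ and $f=e^{-z}W_{1-t}W_tf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semigroup}]
The map $\zeta\mapsto\lambda(e^\zeta-1)$ is biholomorphic near $0$. When applying Theorem \ref{main}(iii) to $W_1-\lambda I$, we may therefore parametrize fields so that
$$W_1F(\zeta)=e^{z+\zeta}F(\zeta).$$
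Whenever $\ell$ is finite near $z_n$, convexity provides $c_n\in\C$ such that
$$d_n(\zeta):=\ell(z_n+\zeta)-\ell(z_n)-\Re(c_n\zeta)\geq0,\qquad\zeta\in\C.$$
The function $d_n$ is convex, and \eqref{defect} is an upper bound for $d_n(\zeta)+d_n(-\zeta)$.

\medskip

\emph{Sufficiency.} Let $n$ satisfy \eqref{defect}. By convexity, $\ell$ is finite near $z_n$. We have $d_n\leq\log C$ at the four points $\pm\varepsilon,\pm i\varepsilon$, and hence on $\D_{\varepsilon/2}$. Put
$$F_n(\zeta):=\frac{e^{-c_n\zeta}}{L(z_n)}\,e_{z_n+\zeta},\qquad\zeta\in\D_{\varepsilon/2}.$$
These maps are bounded by $C$ in norm. They are holomorphic after evaluation at each point of $\D$, so they are holomorphic as $H$-valued maps. Thus they are fields, and $\|F_n(0)\|=1$.

Suppose that a subsequence $(F_{n_j}(0))$ converges. Then $e^{z_{n_j}t}=\langle W_tF_{n_j}(0),F_{n_j}(0)\rangle$ converges uniformly for $t\in[0,1]$. This is impossible, since the functions $e^{2\pi in_jt}$ are orthonormal. By Theorem \ref{main}, $W_1-\lambda I$ is universal.

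\medskip

\emph{Necessity.} Let $(F_j)$ be uniformly bounded fields on a disc $\D_{2\rho}$ such that $(F_j(0))$ has no convergent subsequence. By Lemma \ref{riesz},
$$F_{j,n}(\zeta):=P_n(z+\zeta)F_j(\zeta)=a_{j,n}(\zeta)\,e_{z_n+\zeta},\qquad\sum_n\|F_{j,n}(\zeta)\|^2\leq M,$$
with $M$ independent of $j$ and $\zeta$. Evaluation at the origin of $\D$ shows that each $a_{j,n}$ is holomorphic.

Let $N$ be the set of $n\in\Z$ such that $\ell$ is finite on $z_n+\D_{2\rho}$. If $a_{j,n}\not\equiv0$, then $\ell$ is finite on this disc outside a discrete set, so $n\in N$ by convexity. For $n\in N$, put
$$D_n:=\frac1{2\pi}\int_0^{2\pi}\ell(z_n+\rho e^{is})\,ds-\ell(z_n)=\frac1{2\pi}\int_0^{2\pi}d_n(\rho e^{is})\,ds.$$
The subharmonicity of $\log|a_{j,n}|$ and Jensen's inequality give
\begin{align*}
e^{2D_n}\|F_{j,n}(0)\|^2&\leq\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log\|F_{j,n}(\rho e^{is})\|^2\,ds\Big)\\
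&\leq\frac1{2\pi}\int_0^{2\pi}\|F_{j,n}(\rho e^{is})\|^2\,ds.
\end{align*}
Summing over $n$, we obtain
\begin{equation}\label{weighted}
\sum_{n\in N}e^{2D_n}\|F_{j,n}(0)\|^2\leq M.
\end{equation}

Suppose that $N$ is finite, or that $D_n\to\infty$ as $|n|\to\infty$ in $N$. By \eqref{parseval} and \eqref{weighted},
$$\Big\|F_j(0)-\sum_{|n|\leq m}F_{j,n}(0)\Big\|^2\leq C\sum_{|n|>m}\|F_{j,n}(0)\|^2\longrightarrow0\qquad(m\to\infty),$$
uniformly in $j$. For fixed $m$, the partial sums lie in a finite-dimensional space. So $(F_j(0))$ is relatively compact, a contradiction.

Hence there is $D$ such that $D_n\leq D$ for infinitely many $n\in N$. The function $d_n$ is non-negative and subharmonic on $\D_{2\rho}$, so comparison with its Poisson integral gives $d_n\leq3D_n$ for $|\zeta|\leq\rho/2$. Thus \eqref{defect} holds with $\varepsilon=\rho/2$ and $C=e^{6D}$.
\end{proof}

\section{Convex Koenigs domains}\label{s5}

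In this section $H=H^2$, $g=1$, and $h$ maps $\D$ onto the domain \eqref{domain}. The operators $C_{\phi_t}$, with $\phi_t:=h^{-1}(h+t)$, form a $C_0$-semigroup \cite{BP}, so Theorem \ref{semigroup} applies.

Let $\omega$ be the harmonic measure of $\Omega_\beta$ at $h(0)$. Let $\nu$ be its image under $w\mapsto\Re w$, and put $\nu_k:=\nu([k,k+1))>0$ for $k\geq0$.

\begin{lemma}\label{harmonic}
For all bounded intervals $I,J\subset\R$ of positive length,
\begin{equation}\label{ratio}
\lim_{x\to\infty}\frac{\nu(x+I)}{\nu(x+J)}=\frac{\int_Ie^{-\kappa t}\,dt}{\int_Je^{-\kappa t}\,dt}.
\end{equation}
In particular, for each $\eta>0$ there is $C$ such that
\begin{equation}\label{potter}
\nu_k\leq C\,\nu_l\,e^{-\kappa(k-l)+\eta|k-l|},\qquad k,l\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $G:=-\log|h^{-1}|$ be the Green function, extended by $0$ outside $\Omega_\beta$. Away from its pole, $\Delta G=2\pi\omega$ in the sense of distributions. Given $x_j\to\infty$, put
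$$p_j:=x_j+i\beta(x_j),\qquad G_j(w):=\frac{G(w+p_j)}{G(p_j-i\beta(1))}.$$
Since $\beta'\to0$, the domains $\Omega_\beta-p_j$ converge to $V:=\{-2\sup\beta<\Im w<0\}$. On each bounded set, their boundaries are eventually graphs with Lipschitz constants tending to $0$.

Harnack's inequality and the Carleson estimate for Lipschitz domains \cite{JK} show that $(G_j)$ is eventually uniformly bounded on each compact set. (The latter estimate bounds a positive harmonic function vanishing on a piece of the boundary by its value at a nearby interior point.) Comparison in supporting half-planes shows that the $G_j$ tend to $0$ at the boundary uniformly in $j$. Hence a subsequence converges locally uniformly on $\C$ to a function $G_\infty$ which is positive and harmonic on $V$ and vanishes elsewhere.

If $\kappa=0$, then $V$ is a half-plane, and $G_\infty(t+iy)=c|y|$ on $V$ for some $c>0$. If $\kappa>0$, then $V$ is a strip of width $\pi/\kappa$, and
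$$G_\infty(t+iy)=(c'e^{\kappa t}+ce^{-\kappa t})\,|\sin\kappa y|\quad\text{on }V,\qquad c,c'\geq0.$$
The function $G$ decreases along $(h(0),\infty)$. So $G_\infty$ is non-increasing along the middle line of $V$, which forces $c'=0$.

In both cases, the restriction of $\Delta G_\infty$ to $\R$ is a positive multiple of $e^{-\kappa t}dt$. Along the subsequence, the measures $\Delta G_j$ converge vaguely to $\Delta G_\infty$. Since $\omega$ is symmetric about $\R$ and $(x_j)$ was arbitrary, \eqref{ratio} follows. In particular $\nu_{k+1}/\nu_k\to e^{-\kappa}$, which gives \eqref{potter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
The domain $\Omega_\beta$ lies in a sector of opening less than $\pi$. So $h\in H^1$, and every $e^{zh}$ is outer. Therefore, for real $a$ and $b$,
$$L(a+ib)^2=\int e^{2ax}\cosh(2b\beta(x))\,d\nu(x).$$
Up to a factor between $1/2$ and $1$, this equals $M(a,|b|)$, where
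$$M(a,b):=\int e^{2ax+2b\beta(x)}\,d\nu(x).$$
We have $\beta(x)=o(x)$ and $\nu_k=e^{-\kappa k+o(k)}$. Thus $M(a,b)$ is finite for $a<\kappa/2$ and infinite for $a>\kappa/2$. This proves the assertion about eigenvalues. It also shows that \eqref{defect} fails when $|\lambda|\geq e^{\kappa/2}$.

From now on, let $\lambda=e^z$ with $a:=\Re z<\kappa/2$. Condition \eqref{defect} says that, for some $\varepsilon>0$, the quotients
\begin{equation}\label{quotients}
\frac{M(a+\varepsilon,b_j)M(a-\varepsilon,b_j)}{M(a,b_j)^2},\qquad\frac{M(a,b_j+\varepsilon)M(a,b_j-\varepsilon)}{M(a,b_j)^2}
\end{equation}
are bounded along some sequence $b_j=|\Im z_{n_j}|\to\infty$. We use the probability measures
$$dm_j(x):=M(a,b_j)^{-1}e^{2ax+2b_j\beta(x)}\,d\nu(x).$$

\emph{Necessity of \eqref{corner}.} Assume that \eqref{corner} fails. Then $\beta'>0$, and $\beta'(x+t)/\beta'(x)\to1$ as $x\to\infty$, locally uniformly in $t$. Suppose that the first quotient in \eqref{quotients} is bounded by $C$. Define $c_j\in\R$ by $e^{4\varepsilon c_j}=M(a+\varepsilon,b_j)/M(a-\varepsilon,b_j)$. Then
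$$\int e^{\pm2\varepsilon(x-c_j)}\,dm_j(x)\leq\sqrt C.$$
By Chebyshev's inequality, there is $R>0$ such that
\begin{equation}\label{tight}
m_j(c_j+[-R,R])\geq1/2\qquad\text{for all }j.
\end{equation}
Since $\beta$ is strictly increasing and $b_j\to\infty$, the mass that $m_j$ gives to any fixed bounded interval tends to $0$. Hence $c_j\to\infty$. Passing to a subsequence, assume that $b_j\beta'(c_j)\to s\in[0,\infty]$.

If $s<\infty$, then $b_j(\beta(c_j+t)-\beta(c_j))\to st$ locally uniformly in $t$. For $R'>R$, Lemma \ref{harmonic} gives
$$\frac{m_j(c_j+[-R',R'])}{m_j(c_j+[-R,R])}\longrightarrow\frac{\int_{-R'}^{R'}e^{(2a+2s-\kappa)t}\,dt}{\int_{-R}^{R}e^{(2a+2s-\kappa)t}\,dt}.$$
The limit exceeds $2$ for large $R'$, contrary to \eqref{tight}.

If $s=\infty$, then $b_j(\beta(c_j+R+1)-\beta(c_j+R))\to\infty$. By Lemma \ref{harmonic},
$$\frac{m_j(c_j+[R+1,R+2])}{m_j(c_j+[-R,R])}\longrightarrow\infty,$$
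again contrary to \eqref{tight}. So $C_\phi-\lambda I$ is not universal.

\medskip

\emph{Sufficiency of \eqref{corner}.} Suppose first that $\beta$ is eventually equal to a constant $\beta_\infty$. For each $a'<\kappa/2$, dominated convergence gives
$$\lim_{b\to\infty}e^{-2b\beta_\infty}M(a',b)=\int_{\{\beta=\beta_\infty\}}e^{2a'x}\,d\nu(x)\in(0,\infty).$$
Hence both quotients in \eqref{quotients} are bounded when $a+\varepsilon<\kappa/2$.

Otherwise $\beta'>0$, and there are $q\in(0,1)$ and $x_j\to\infty$ with $\beta'(x_j+1)\leq q^2\beta'(x_j)$. Put $\mu:=\kappa/2-a>0$. Since $\beta'(x_j)\to0$, we can choose $b_j=\Im z_{n_j}\to\infty$ so that $b_j\beta'(x_j)\to\mu/q$. Fix $\eta>0$ with $\mu+\eta<\mu/q$ and $\mu-\eta>q\mu$. For large $j$,
$$b_j\beta'\geq\mu+\eta\ \text{ on }(0,x_j],\qquad b_j\beta'\leq\mu-\eta\ \text{ on }[x_j+1,\infty),$$
and $b_j\beta'$ is uniformly bounded on $[x_j,x_j+1]$. Integrating, we obtain
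$$e^{2ax+2b_j\beta(x)}\leq CA_j\,e^{\kappa(x-x_j)-2\eta|x-x_j|},\qquad x\geq0,$$
where $A_j:=e^{2ax_j+2b_j\beta(x_j)}$.

Let $l:=\lceil x_j\rceil$. Integration over $[l,l+1)$ shows that $M(a,b_j)\geq C^{-1}A_j\nu_l$. Combining these two bounds with \eqref{potter}, we get
$$m_j([k,k+1))\leq Ce^{-\eta|k-x_j|},\qquad k\geq0,$$
with $C$ independent of $j$. By concavity, we also have $|\beta(x)-\beta(x_j)|\leq\beta(1)(1+|x-x_j|)$. So, for small $\varepsilon>0$, the integrals
$$\int e^{\pm2\varepsilon(x-x_j)}\,dm_j(x),\qquad\int e^{\pm2\varepsilon(\beta(x)-\beta(x_j))}\,dm_j(x)$$
are bounded in $j$. Multiplying the integrals with opposite signs gives exactly the quotients \eqref{quotients}. Thus $C_\phi-\lambda I$ is universal by Theorem \ref{semigroup}.
\end{proof}

\begin{remark}
The word \emph{closed} cannot be dropped from Theorem \ref{main}(ii). Take $\phi$ as in Corollary \ref{examples}(i) and $U=C_\phi-e^zI$ with $\Re z<\kappa/2$. Each $e^{z_nh}$ is the value at $0$ of a field for $U$. So $\ker U\cap K(U)$ has infinite dimension, and by Lemma \ref{riesz} it is even dense in $\ker U$. Yet $U$ is not universal.
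\end{remark}

\section{Banach space considerations}\label{s6}

The Banach space form of Caradus' theorem requires a surjective operator whose kernel is complemented and contains a copy of the space; see \cite{AGO,Caradus,Lemay}. Lemma \ref{series} needs neither surjectivity nor complementation, and on many spaces its hypothesis is also necessary.

\begin{proposition}
Let $X$ be a Banach space isomorphic to $X\oplus X$. Then $U\in\EL(X)$ is universal if and only if there are operators $R_k\in\EL(X)$ satisfying \eqref{Rk} for some $M,r>0$, with $R_0$ bounded below.
\end{proposition}

\begin{proof}
Sufficiency is Lemma \ref{series}. For necessity, write $X=S_1X\oplus S_2X$ with $S_1,S_2\in\EL(X)$ bounded below, and define $T(S_1x+S_2y):=x$. If $c$ and $\Phi$ satisfy \eqref{def}, then $R_k:=c^{-k}\Phi S_1^kS_2$ have the required properties.
\end{proof}

This applies in particular to the Hardy spaces $H^p$ and the weighted Bergman spaces $\mathcal A_\sigma^p$, $1\leq p<\infty$.

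\medskip

Two natural classes are not classified explicitly here: the weighted composition operators that do not belong to a semigroup of the form \eqref{Wt}, and the adjoints of multiplication operators on Bergman spaces. Theorem \ref{main} applies to both, but we have not turned it into a condition on the symbols.

\end{document}
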